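\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\def\ot{\otimes}
\def\a{\alpha}
\def\b{\beta}
\def\un{\mathbf{1}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cI{\mathcal{I}}
\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cZ{\mathcal{Z}}
\def\mm{\mathfrak{m}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Ext{\mathrm{Ext}}
\def\FP{\mathrm{FPdim}}
\def\ev{\mathrm{ev}}
\def\Htr{H_{\mathrm{tr}}}

\begin{document}
\title{Unimodular quasi-triangular quasi-Hopf algebras\\ and the M\"uger center}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
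Finite dimensional factorizable quasi-Hopf algebras are known to be unimodular. We remove the factorizability hypothesis. In characteristic different from $2$, we show that the modular function of a finite dimensional quasi-triangular quasi-Hopf algebra is that of its largest triangular quotient. More generally, a braided finite tensor category and its M\"uger center have the same distinguished invertible object. In every characteristic we compute the distinguished invertible object of a centralizer, and deduce that these two objects have the same square. Finally, we prove that characteristic $2$ is a true exception: there is a unimodular quasi-triangular quasi-Hopf algebra of dimension $32$ whose largest triangular quotient is not unimodular.
\end{abstract}

\section{Introduction}
Factorizable Hopf algebras go back to Reshetikhin and Semenov-Tian-Shansky \cite{rs}. They are the quasi-triangular Hopf algebras whose monodromy $R_{21}R$ is as far from trivial as possible. At the other extreme are the triangular ones, for which $R_{21}R=1\ot 1$. The two classes behave differently with respect to integrals. Radford \cite{rad} proved that a finite dimensional factorizable Hopf algebra is unimodular, whereas Sweedler's Hopf algebra is triangular and not unimodular. Bulacu and Torrecillas \cite{bt} defined factorizable quasi-Hopf algebras and extended Radford's theorem to them.

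The problem has a categorical form. Etingof, Nikshych and Ostrik \cite{eno} attached to a finite tensor category $\cC$ its distinguished invertible object $D_\cC$, and proved that $D_\cC\cong\un$ when $\cC$ is factorizable. For an arbitrary braiding, $D_\cC$ belongs to the M\"uger center $\cC'$, see \cite[\S 8.10]{egno}. By a theorem of Shimizu \cite{sh2}, $\cC$ is factorizable exactly when $\cC'$ is trivial. Recently, unimodularity of relative centers and of tensor subcategories was related to Frobenius properties of functors and algebras by Jaklitsch and Yadav \cite{jy} and by Shimizu and Yadav \cite{sy2}. These results do not say \emph{which} invertible object of $\cC'$ is $D_\cC$. To our knowledge this has been left open even for semisimple $\cC'$.

The natural candidate is the distinguished object of $\cC'$ itself:
\begin{equation}\label{main}
D_\cC\cong D_{\cC'}.
\end{equation}
We prove that (\ref{main}) holds for all braided finite tensor categories over an algebraically closed field $k$ \emph{if and only if} $\mathrm{char}\,k\neq2$ (Theorems \ref{te5.2} and \ref{te6.3}). Thus, outside characteristic $2$, a finite dimensional quasi-triangular quasi-Hopf algebra $H$ is unimodular if and only if its largest triangular quotient $\Htr$ is unimodular (Theorem \ref{te5.3}). The theorem of \cite{bt} is the case $\Htr=k$.

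In Section 3 we show, in every characteristic, that the centralizer $\cB'$ of a tensor subcategory $\cB\subseteq\cC$ satisfies
$$
D_{\cB'}\ot D_{\cB\cap\cC'}\cong D_\cB\ot D_\cC .
$$
This is the counterpart of Shimizu's formula for Frobenius--Perron dimensions. For $\cB=\cC$ it gives the square of (\ref{main}), so what remains is a sign. The situation resembles that of an isometry of a bilinear form: its determinant is $\pm1$ for formal reasons, and a further argument is needed to get $+1$ in the symplectic case. Here that argument uses module categories. In Section 4 we prove that the two $\a$-inductions of an invertible module category act in the same way on the distinguished object. In Section 5 we show that a non-trivial sign would produce an invertible module category contradicting this. To find it we use the exactness theorem of Coulembier, Stroi\'nski and Zorman \cite{csz}.

In characteristic $2$ signs cannot be seen in this way, and in Section 6 we construct a counterexample to (\ref{main}). It comes from a quasi-Hopf algebra. We do not know whether an ordinary Hopf algebra in characteristic $2$ can provide one.

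\section{Preliminaries}
\subsection{Finite tensor categories}
The field $k$ is algebraically closed, except in \S 2.2 and Theorem \ref{te5.3}. We follow \cite{egno}. Tensor functors are exact and tensor subcategories are closed under subquotients. The image of a tensor functor consists of the subquotients of its values, and the functor is surjective if its image is the whole target. We assume that $({}^*X)^*=X={}^*(X^*)$, and we write $\ev$ for every evaluation $X^*\ot X\to\un$. The right adjoint of $G$ is denoted by $G^r$.

Projective objects of a finite tensor category $\cC$ are injective. The \emph{distinguished object} $D_\cC$ is the top of the injective hull of $\un$. It is invertible, and it is the inverse of the socle of the projective cover of $\un$. (The convention of \cite{eno} is the inverse one, which affects none of our theorems.) We call $\cC$ \emph{unimodular} if $D_\cC\cong\un$. There are non-degenerate pairings
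\begin{equation}\label{pair}
\langle\ ,\ \rangle_\cC:\ \Hom(\un,P)\times\Hom(P,D_\cC)\to k\qquad(P\mbox{ projective}),
\end{equation}
such that $\langle hx,f\rangle_\cC=\langle x,fh\rangle_\cC$. With these pairings $D_\cC$ is unique up to a unique isomorphism. Hence a tensor equivalence $\a:\cC\to\cT$ determines an isomorphism $\tau_\a:\a(D_\cC)\to D_\cT$ by
\begin{equation}\label{tau}
\langle\a(x),\tau_\a\a(f)\rangle_\cT=\langle x,f\rangle_\cC .
\end{equation}

If $\cC$ has a braiding $c$ and $\cB\subseteq\cC$, then $\cB'$ consists of the objects $X$ with $c_{Y,X}c_{X,Y}=1$ for all $Y\in\cB$. The objects of the M\"uger center $\cC'$ are called transparent. We write $X_+$ and $X_-$ for $X$ with the half-braidings $c_{X,-}$ and $c_{-,X}^{-1}$. We use the following known facts.
\begin{itemize}
\item[(A)] If $G:\cC\to\cT$ is surjective, then $G^r$ is exact, $G^r(M\ot GX)\cong G^r(M)\ot X$, and $\FP\,G^r(\un)=\FP\,\cC/\FP\,\cT$. A fully faithful or surjective tensor functor between categories of equal dimension is an equivalence \cite[\S\S 6.1--6.3]{egno}.
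\item[(B)] The Drinfeld center $\cZ(\cC)$ is unimodular and has trivial M\"uger center \cite[Propositions 4.4, 4.5]{eno}, \cite[Theorem 1.1]{sh2}.
\item[(C)] For a tensor subcategory $\cB\subseteq\cC$, the objects of $\cC$ with a half-braiding against $\cB$ form a finite tensor category $\cZ(\cB;\cC)$ of dimension $\FP\,\cB\cdot\FP\,\cC$, and $\cZ(\cC)\to\cZ(\cB;\cC)$ is surjective. If $\cC$ is braided, then $\FP\,\cB\cdot\FP\,\cB'=\FP\,\cC\cdot\FP(\cB\cap\cC')$ \cite[Lemma 4.6, Theorem 4.9]{sh2}.
\item[(D)] If $\cC$ is braided and $G:\cC\to\cT$ is central, then $A=G^r(\un)$ is a commutative algebra and its modules form a finite tensor category $\cC_A$. The functor $G$ is the free module functor followed by an equivalence from $\cC_A$ to the image of $G$ \cite[\S 8.8]{egno}, \cite[Proposition 6.6]{sy1}.
\item[(E)] A non-zero finite $\cC$-module category contains an indecomposable exact module category as a full module subcategory. Indeed, it has the form $\cC_A$ for an algebra $A$ \cite{dss}, and any simple quotient of $A$ is exact by \cite[Theorem 7.1]{csz}.
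\end{itemize}

\subsection{Quasi-triangular quasi-Hopf algebras}
Let $(H,R)$ be a finite dimensional quasi-triangular quasi-Hopf algebra over any field, and let $\cC$ be its category of finite dimensional left modules. If $t\neq0$ is a left integral, the \emph{modular function} $\mu_H$ is defined by $th=\mu_H(h)t$, see \cite{hn}. The injective hull of $kt$ is $He$ for a primitive idempotent $e$ with $te=t$. Hence $D_\cC$ is the one dimensional module defined by $\mu_H$.

Let $\pi:H\to\Htr$ be the quotient by the ideal generated by the elements
$$
(\varphi\ot\mathrm{id})(R_{21}R-1\ot1),\qquad\varphi\in H^*.
$$
A module is transparent if and only if these elements annihilate it. So $\cC'$ is the category of $\Htr$-modules. Since $\cC'$ is closed under tensor products and duals, $\Htr$ is a quasi-Hopf quotient of $H$, the largest triangular one. If $H$ is factorizable in the sense of \cite{bt}, then $\Htr=k$ \cite[Remark 4.3]{eno}, \cite{sh2}.

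\subsection{Module categories over braided categories}
Let $\cC$ be braided and let $\cN$ be an indecomposable exact left $\cC$-module category. The category $\cT$ of module endofunctors of $\cN$ is a finite tensor category with $\FP\,\cT=\FP\,\cC$. We order its tensor product so that it acts on $\cN$ from the right. The module endofunctors of $\cC\oplus\cN$ form a finite multitensor category
$$
\mathbb{M}=\begin{pmatrix}\cC&\cN\\ \cN^{\mathrm{op}}&\cT\end{pmatrix},
$$
and $\cZ(\mathbb{M})\simeq\cZ(\cC)$, see \cite[\S\S 7.12, 7.16]{egno} and \cite{fgjs}. Thus, for $m,n\in\cN$, we have $n\ot m^*\in\cC$ and ${}^*m\ot n\in\cT$.

The object $X_\pm$ corresponds to a central object $X\oplus\a^\pm X$ of $\mathbb{M}$. The tensor functors $\a^\pm:\cC\to\cT$ are the two $\a$-inductions \cite{dn1}. We denote the half-braidings by $\b^\pm_{X,W}$. For $Y\in\cC$ and $m\in\cN$ they are
$$
\b^+_{X,Y}=c_{X,Y},\qquad\b^-_{X,Y}=c_{Y,X}^{-1},\qquad\b^\pm_{X,m}:\ X\ot m\to m\ot\a^\pm X .
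$$
On $\cC'$ we have $\a^+=\a^-$ and $\b^+=\b^-$. We call $\cN$ \emph{invertible} if $\a^+$ and $\a^-$ are equivalences.

A \emph{module braiding} \cite[\S 4]{dn2} is a natural automorphism $e_{X,m}$ of $X\ot m$ such that
\begin{align*}
e_{X,Y\ot m}&=(c_{Y,X}\ot1)(1\ot e_{X,m})(c_{X,Y}\ot1),\\
e_{X\ot Y,m}&=(c_{X,Y}^{-1}\ot1)(1\ot e_{X,m})(c_{X,Y}\ot1)(1\ot e_{Y,m}).
\end{align*}
These identities say that the formula $(1_m\ot e_X)\b^+_{X,m}=\b^-_{X,m}e_{X,m}$ defines a monoidal isomorphism $e:\a^+\to\a^-$. They are satisfied by the double braiding in any braided category containing $\cC$. If $J$ is transparent and invertible, then $e_J$ is a scalar $e(J)$, multiplicative in $J$.

\section{The distinguished object of a centralizer}
The goal of this Section is to prove the square of (\ref{main}). We begin by comparing the distinguished objects at the two ends of a surjective functor. The object $\chi_G$ below is a form of Shimizu's relative modular object \cite{sh1}.

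\begin{lemma}\label{lm3.1}
Let $G:\cC\to\cT$ be a surjective tensor functor, and let $\chi_G\in\cT$ represent the functor $M\mapsto\Hom(G^rM,\un)$. Then the following assertions hold.
\begin{itemize}
\item[1)] There is a canonical isomorphism $\kappa_G:\chi_G\ot G(D_\cC)\to D_\cT$.
\item[2)] Let $G_0:\cC_0\to\cT_0$ be the restriction of $G$ to a tensor subcategory, where $\cT_0$ is the image of $\cC_0$. Then $G^r(\un)\in\cC_0$ if and only if $\FP\,\cC/\FP\,\cT=\FP\,\cC_0/\FP\,\cT_0$. In this case $G^r$ restricts to $G_0^r$, and $\chi_G=\chi_{G_0}$ with the same universal morphism $G^r(\chi_G)\to\un$.
\item[3)] For a tensor equivalence $\a$ defined on $\cT$ we have $\chi_{\a G}=\a(\chi_G)$ and $\kappa_{\a G}=\tau_\a\,\a(\kappa_G)$. A monoidal isomorphism $e:G\to\widetilde G$ induces an isomorphism $\chi_e:\chi_G\to\chi_{\widetilde G}$ with $\kappa_{\widetilde G}(\chi_e\ot e_{D_\cC})=\kappa_G$. In the situation of 2), $e$ and its restriction to $\cC_0$ induce the same $\chi_e$.
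\end{itemize}
\end{lemma}
\begin{proof}
1) The object $\chi_G$ exists because $G^r$ is exact. By (A),
$$
\Hom(M,\chi_G\ot GX)\cong\Hom(G^r(M)\ot{}^*X,\un)\cong\Hom(G^rM,X).
$$
If $Q\in\cT$ is projective, hence injective, then so is $G^rQ$. Therefore
$$
\Hom(Q,\chi_G\ot GD_\cC)\cong\Hom(G^rQ,D_\cC)\cong\Hom(\un,G^rQ)^*\cong\Hom(\un,Q)^*\cong\Hom(Q,D_\cT),
$$
naturally in $Q$. This defines $\kappa_G$. In particular, $\chi_G$ is invertible.

2) Set $A=G^r(\un)$. The largest subobject of $A$ in $\cC_0$ is $G_0^r(\un)$, so the first claim follows from (A). Assume that $A\in\cC_0$. Since $G^r$ is exact and $G^rGX\cong A\ot X$, we get $G^r(\cT_0)\subseteq\cC_0$. Moreover $\Hom(X,G^r\chi_G)\cong\Hom(A\ot X,\un)$, so $G^r\chi_G\cong{}^*A\in\cC_0$. The simple object $\chi_G$ is a quotient of $GG^r\chi_G$, so it lies in $\cT_0$. There it represents the functor which defines $\chi_{G_0}$.

3) The construction of $\kappa_G$ uses only the adjunction, the monoidal structure of $G$, the universal property of $\chi_G$ and the pairings (\ref{pair}). It is therefore compatible with $\a$ and with $e$. The map $\chi_e$ is determined by the mate $\widetilde G^r\to G^r$ of $e$ and by the universal morphisms. By 2), these restrict to the corresponding data for $\cC_0$.
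\end{proof}

For tensor subcategories $\cA$ and $\cB$, we denote by $\cA\vee\cB$ the tensor subcategory they generate. The dimension formula in the next result is \cite[Lemma 4.8]{sh2}.

\begin{lemma}\label{lm3.2}
Let $\cA,\cB$ be tensor subcategories of a finite tensor category $\cT$, and suppose that the inclusion of $\cB$ is central. Put $\cS=\cA\cap\cB$. Then
$$
\FP(\cA\vee\cB)=\frac{\FP\,\cA\cdot\FP\,\cB}{\FP\,\cS},\qquad D_{\cA\vee\cB}\cong D_\cS^{-1}\ot D_\cA\ot D_\cB .
$$
\end{lemma}
\begin{proof}
The tensor product gives a surjective tensor functor $G:\cA\boxtimes\cB\to\cA\vee\cB$, and the image of $\cS\boxtimes\cS$ is $\cS$. Choose an epimorphism $X\boxtimes Y\to G^r(\un)$. It corresponds to a morphism $X\to Y^*$, whose image $W$ lies in $\cS$. The epimorphism then factors through $W\boxtimes{}^*W$, so $G^r(\un)\in\cS\boxtimes\cS$. Lemma \ref{lm3.1} now gives the dimension formula, as well as $\chi_G\ot D_\cA\ot D_\cB\cong D_{\cA\vee\cB}$ and $\chi_G\ot D_\cS\ot D_\cS\cong D_\cS$.
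\end{proof}

\begin{theorem}\label{te3.3}
Let $\cC$ be a braided finite tensor category and $\cB$ a tensor subcategory. Then
$$
D_{\cB'}\ot D_{\cB\cap\cC'}\cong D_\cB\ot D_\cC .
$$
In particular $D_\cC^{\ot2}\cong D_{\cC'}^{\ot2}$, and $D_{\cB'}\cong D_\cB$ whenever $\cC$ is factorizable.
\end{theorem}
\begin{proof}
Put $\cE=\cC'$. We forget half-braidings and compute in the abelian group of classes of invertible objects of $\cC$. Assume first that $\cE\subseteq\cB$.

The category $\cZ(\cB;\cC)$ contains $\cZ(\cB)$ and $\cC_+$. The latter is central, through $c$, and the intersection of the two is $\cB_+$. By Lemma \ref{lm3.2} and (C), they generate $\cZ(\cB;\cC)$. By Lemma \ref{lm3.2} and (B), we then have $D_{\cZ(\cB;\cC)}=D_\cC D_\cB^{-1}$.

In $\cZ(\cC)$, the subcategories $\cC_+$ and $(\cB')_-$ intersect in $\cE$. So $\cA=\cC_+\vee(\cB')_-$ satisfies
$$
D_\cA=D_\cC D_{\cB'}D_\cE^{-1},\qquad\FP\,\cA=\frac{\FP\,\cC\cdot\FP\,\cB'}{\FP\,\cE}=\frac{(\FP\,\cC)^2}{\FP\,\cB}.
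$$
The functor $G:\cZ(\cC)\to\cZ(\cB;\cC)$ maps $\cA$ onto $\cC_+$. Both ratios in Lemma \ref{lm3.1}, 2) equal $\FP\,\cC/\FP\,\cB$. Hence $\chi_G=D_\cC D_\cB^{-1}$, by (B), and $\chi_GD_\cA=D_\cC$. It follows that
\begin{equation}\label{cent}
D_{\cB'}D_\cC=D_\cB D_\cE .
\end{equation}
Taking $\cB=\cE$ we obtain $D_\cC^2=D_\cE^2$. For arbitrary $\cB$, apply (\ref{cent}) to $\cB\vee\cE$, whose centralizer is $\cB'$. Lemma \ref{lm3.2} gives $D_{\cB'}D_\cC=D_\cB D_\cE^2D_{\cB\cap\cE}^{-1}$, and we replace $D_\cE^2$ by $D_\cC^2$.
\end{proof}

\section{Invertible module categories}
In this Section $\cB$ is a braided finite tensor category and $\cN$ is an invertible $\cB$-module category. We use the notation of \S 2.3 and write $D=D_\cB$ and $\tau^\pm=\tau_{\a^\pm}:\a^\pm D\to D_\cT$.

We compare $\tau^+$ and $\tau^-$ by computing in two ways the Radford isomorphism of $\cN$, in the sense of \cite{fgjs}. For $\cN=\cB$ the computation is the one that expresses the Radford isomorphism through the Drinfeld isomorphism \cite[\S 5]{eno}, \cite[\S 8.10]{egno}.

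The following constructions are made for either sign, which we omit. For $m,n\in\cN$ define $\gamma_{n,m}:\a(n\ot m^*)\to{}^*m\ot n$ by
\begin{equation}\label{gam}
(\ev\ot1_n)(1_m\ot\gamma_{n,m})\b_{n\ot m^*,m}=1_n\ot\ev .
\end{equation}
Then $h\mapsto\gamma_{n,m}\a(h)$ is the composite bijection
$$
\Hom(X,n\ot m^*)\cong\Hom(X\ot m,n)\cong\Hom(m\ot\a X,n)\cong\Hom(\a X,{}^*m\ot n).
$$
Since $\a$ is an equivalence, $\gamma_{n,m}$ is an isomorphism. It is natural in $n$. For $X\in\cB$ we have
\begin{equation}\label{gamlin}
\gamma_{X\ot n,m}=(\b_{X,{}^*m}\ot1_n)(1_{\a X}\ot\gamma_{n,m}),
\end{equation}
because the right hand side satisfies (\ref{gam}), by the naturality of $\b_X$ with respect to $\ev:m\ot{}^*m\to\un$. Finally, there is a unique $s_m:m^{**}\to{}^{**}m$ such that
\begin{equation}\label{sm}
\ev\,(1_{{}^*m}\ot s_m)\,\gamma_{m^{**},m}=\a(\ev):\ \a(m^{**}\ot m^*)\to\un .
\end{equation}

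\begin{lemma}\label{lm4.1}
For every $m\in\cN$, the morphisms $s_m^+$ and $s_m^-$ are equal and invertible.
\end{lemma}
\begin{proof}
For $n,m,p\in\cN$ consider the isomorphism
$$
\sigma_{n,m,p}=(1_p\ot\gamma_{n,m})\b_{n\ot m^*,p}:\ n\ot m^*\ot p\to p\ot{}^*m\ot n .
$$
By (\ref{gam}), (\ref{sm}) and the naturality of $\b$, it satisfies
\begin{align}
(\ev\ot1_n)\,\sigma_{n,m,m}&=1_n\ot\ev,\label{s1}\\
\bigl(1_p\ot\ev(1\ot s_m)\bigr)\,\sigma_{m^{**},m,p}&=\ev\ot1_p.\label{s2}
\end{align}
Put $l={}^{**}m$, so that $l^*={}^*m$ and $l^{**}=m$. We may form
$$
\Theta_n=\sigma^-_{p,l,n}\,\sigma^+_{n,m,p}:\ n\ot m^*\ot p\to n\ot{}^*l\ot p .
$$
Let $X\in\cB$ and $Y=p\ot{}^*m\in\cB$. By (\ref{gamlin}) and the half-braiding axioms,
$$
\sigma^+_{X\ot n,m,p}=(c_{X,Y}\ot1_n)(1_X\ot\sigma^+_{n,m,p}),\qquad
\sigma^-_{p,l,X\ot n}=(1_X\ot\sigma^-_{p,l,n})(c_{X,Y}^{-1}\ot1_n).
$$
Hence $\Theta_{X\ot n}=1_X\ot\Theta_n$, and $\Theta$ is a morphism of $\cB$-module endofunctors of $\cN$. By the definition of $\cT$, we have $\Theta_n=1_n\ot\vartheta_p$ for an isomorphism $\vartheta_p:m^*\ot p\to{}^*l\ot p$. We evaluate $\vartheta_p$ in two ways.

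First take $n=l$. Using (\ref{s1}) for $\sigma^-$, and then naturality and (\ref{s2}) for $\sigma^+$, we compute
$$
(\ev\ot1_p)(s_m^+\ot\vartheta_p)=(1_p\ot\ev)\,\sigma^+_{l,m,p}\,(s_m^+\ot1\ot1)=\ev\ot1_p .
$$
By duality, this says that ${}^*(s_m^+)\ot1_p=\vartheta_p^{-1}$. In particular, $s_m^+$ is invertible.

Now take $p=m=l^{**}$. Using (\ref{s2}) for $\sigma^-$ and then (\ref{s1}) for $\sigma^+$, we get
$$
\bigl(1_n\ot\ev(1\ot s_l^-)\bigr)\Theta_n=(\ev\ot1_n)\,\sigma^+_{n,m,m}=1_n\ot\ev .
$$
Thus $\ev(1\ot s_l^-)=\ev\,\vartheta_m^{-1}=\ev({}^*(s_m^+)\ot1_m)$. Equivalently, $s_l^-={}^{**}(s_m^+)$.

On the other hand, ${}^{**}(-)$ is a monoidal autoequivalence of $\mathbb{M}$ which preserves duals and evaluations. It also preserves $\a^+$ and $\b^+$: the tensor functor $X\mapsto X_+$ commutes with duals, and in a Drinfeld center the double dual of a half-braiding is the half-braiding of the double duals. Applying ${}^{**}(-)$ to (\ref{gam}) and (\ref{sm}) therefore gives ${}^{**}(s_m^+)=s_l^+$. So $s_l^-=s_l^+$, and $l$ is an arbitrary object of $\cN$.
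\end{proof}

\begin{proposition}\label{pr4.2}
The object $D$ is transparent, and $\tau^+=\tau^-$ as morphisms from $\a^+D=\a^-D$ to $D_\cT$.
\end{proposition}
\begin{proof}
Let $m,p\in\cN$ with $p$ projective. Morphisms $x:m\to p$, $f:p\to D\ot m^{**}$ and $g:p\to{}^{**}m\ot D_\cT$ have mates
$$
\hat x:\un\to p\ot m^*,\qquad\check x:\un\to{}^*m\ot p,\qquad\hat f:p\ot m^*\to D,\qquad\check g:{}^*m\ot p\to D_\cT .
$$
The objects $p\ot m^*$ and ${}^*m\ot p$ are projective. So $\langle\hat x,\hat f\rangle_\cB$ and $\langle\check x,\check g\rangle_\cT$ are non-degenerate pairings, and they do not involve the braiding. For either sign define
$$
\rho=(1\ot\tau)\,\b_{D,{}^{**}m}\,(1_D\ot s_m):\ D\ot m^{**}\to{}^{**}m\ot D_\cT .
$$
We claim that $g=\rho f$ satisfies $\check g\,\gamma_{p,m}=\tau\,\a(\hat f)$. This identity makes sense for every $p$, and by naturality it suffices to check it for $p=D\ot m^{**}$ and $f=1$. In that case (\ref{gamlin}) and (\ref{sm}) give
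$$
\check g\,\gamma_{p,m}=(\ev\ot\tau)\,\b_{D,{}^*m\ot{}^{**}m}\,\bigl(1_{\a D}\ot(1\ot s_m)\gamma_{m^{**},m}\bigr)=\tau\,\a(1_D\ot\ev),
$$
as claimed. By (\ref{gam}) we also have $\gamma_{p,m}\a(\hat x)=\check x$. Therefore, by (\ref{tau}),
$$
\langle\check x,\check g\rangle_\cT=\langle\a(\hat x),\tau\,\a(\hat f)\rangle_\cT=\langle\hat x,\hat f\rangle_\cB .
$$
The right hand side does not depend on the sign. Hence $\rho^+f=\rho^-f$ for all $f$, and $\rho^+=\rho^-$. By Lemma \ref{lm4.1},
\begin{equation}\label{key}
(1_n\ot\tau^+)\b^+_{D,n}=(1_n\ot\tau^-)\b^-_{D,n}\qquad\mbox{for all }n\in\cN .
\end{equation}
For the regular module category $\cN=\cB$, both $\a^\pm$ and $\tau^\pm$ are identities. Then (\ref{key}) says that $c_{D,n}=c_{n,D}^{-1}$, so $D$ is transparent. For general $\cN$ it follows that $\b^+_D=\b^-_D$, and (\ref{key}) gives $\tau^+=\tau^-$.
\end{proof}

\section{$D_\cC$ when the characteristic is not two}
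Here $\cC$ is a braided finite tensor category and $\cE=\cC'$. By Proposition \ref{pr4.2}, $D_\cC\in\cE$. We first show, in any characteristic, that module braidings on exact module categories do not distinguish $D_\cC$ from $D_\cE$.

\begin{proposition}\label{pr5.1}
If $e$ is a module braiding on an indecomposable exact $\cC$-module category $\cN$, then $e(D_\cC)=e(D_\cE)$.
\end{proposition}
\begin{proof}
We make $\cN$ invertible by changing the acting category. Let $A=(\a^+)^r(\un)$, with counit $f:\a^+A\to\un$. We claim that $A$ is transparent. Let $Y\in\cC$ and $t=\a^-Y$. Since $A_+$ and $Y_-$ centralize each other, $\b^+_{A,t}$ is the inverse of $\b^-_{Y,\a^+A}$. The naturality of $\b^-_Y$ with respect to $f$ then gives
$$
(1_t\ot f)\,\b^+_{A,t}=f\ot1_t .
$$
As $\a^-Y\cong\a^+Y$ through $e$, the same holds for $t=\a^+Y$. In other words, $(1\ot f)\a^+(c_{A,Y})=f\ot1$. The naturality of $\b^+_Y$ gives $(f\ot1)\a^+(c_{Y,A})=1\ot f$. Hence
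$$
(f\ot1)\,\a^+(c_{Y,A}c_{A,Y})=f\ot1 .
$$
The map $h\mapsto(f\ot1)\a^+(h)$ is the adjunction bijection $\Hom(W,A\ot Y)\to\Hom(\a^+W,\a^+Y)$. So $c_{Y,A}c_{A,Y}=1$, which proves the claim.

Consequently $\cB=\cC_A$ is a braided finite tensor category. The free module functor $F:\cC\to\cB$ is braided and surjective, with $F^r(\un)=A\in\cE$. Through $f$, the algebra $A$ acts on every $n\in\cN$, compatibly with the $\cC$-action. So $(M,n)\mapsto M\ot_An$ extends the $\cC$-action on $\cN$ to a $\cB$-action. This module category is indecomposable. It is exact because the projectives of $\cB$ are summands of objects $FP$ with $P$ projective.

Let $\a^\pm_\cB:\cB\to\cT_\cB$ be its $\a$-inductions, and let $U:\cT_\cB\to\cT$ be the forgetful functor. Then $U$ is faithful and $U\a_\cB^\pm F=\a^\pm$. By (D), $U\a^+_\cB$ is fully faithful, hence so is $\a_\cB^+$. Since $\FP\,\cT_\cB=\FP\,\cB$, the functor $\a^+_\cB$ is an equivalence, and $U$ is fully faithful. Thus $e$ is a monoidal isomorphism between the functors
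$$
G^\pm=\a^\pm_\cB F:\ \cC\to\cT_\cB .
$$
It follows that $\a^-_\cB$ is surjective, hence an equivalence. So $\cN$ is invertible over $\cB$.

We now apply Lemma \ref{lm3.1} with $\cC_0=\cE$. The object $\chi_F$ lies in the image of $\cE$, which is contained in $\cB'$. Hence $\kappa_F:\chi_F\ot FD_\cC\to D_\cB$ is a morphism in $\cB'$, where $\a^+_\cB=\a^-_\cB$. Thus $\chi_{G^+}=\chi_{G^-}$, and Proposition \ref{pr4.2} gives
$$
\kappa_{G^+}=\tau^+\a^+_\cB(\kappa_F)=\tau^-\a^-_\cB(\kappa_F)=\kappa_{G^-}.
$$
Therefore $\chi_e$ is a scalar, and $\chi_e\,e(D_\cC)=1$ by Lemma \ref{lm3.1}, 3). The restrictions of $G^+$ and $G^-$ to $\cE$ are the same functor. So the same assertion, applied to these restrictions, gives $\chi_e\,e(D_\cE)=1$.
\end{proof}

We are ready for the main result of the paper.

\begin{theorem}\label{te5.2}
Let $\cC$ be a braided finite tensor category over an algebraically closed field of characteristic different from $2$. Then $D_\cC\cong D_{\cC'}$. In particular, $\cC$ is unimodular if and only if its M\"uger center is unimodular.
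\end{theorem}
\begin{proof}
The object $L=D_\cC\ot D_\cE^{-1}$ is transparent, and $L\ot L\cong\un$ by Theorem \ref{te3.3}. The double braiding with $L_+$ therefore defines a monoidal automorphism of the identity functor of $\cZ(\cC)$ whose square is $1$. Since $\mathrm{char}\,k\neq2$, we have $\cZ(\cC)=\cZ^{+}\oplus\cZ^{-}$, where this automorphism is $\pm1$ on $\cZ^\pm$.

Suppose that $L\not\cong\un$. By (B), $L_+$ is not transparent in $\cZ(\cC)$, so $\cZ^-\neq0$. Since $\cC_+\subseteq\cZ^+$, the category $\cZ^-$ is a $\cC$-module category through $X\mapsto X_+$. By (E) it contains an indecomposable exact full module subcategory $\cN$. The double braiding of $\cZ(\cC)$ restricts to a module braiding $e$ on $\cN$, and $e(L)=-1$. But Proposition \ref{pr5.1} gives $e(L)=1$, a contradiction.
\end{proof}

\begin{theorem}\label{te5.3}
Let $H$ be a finite dimensional quasi-triangular quasi-Hopf algebra over an arbitrary field $k$, and let $\pi:H\to\Htr$ be its largest triangular quotient. Then the following assertions hold.
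\begin{itemize}
\item[1)] The characters $\mu_H$ and $\mu_{\Htr}\circ\pi$ have the same convolution square.
\item[2)] If $\mathrm{char}\,k\neq2$, then $\mu_H=\mu_{\Htr}\circ\pi$. Thus $H$ is unimodular if and only if $\Htr$ is unimodular. In particular, $H$ is unimodular whenever $\Htr$ is semisimple.
\end{itemize}
\end{theorem}
\begin{proof}
Integrals and the ideal defining $\Htr$ are compatible with field extensions, so we may assume that $k$ is algebraically closed. By \S 2.2, the assertions follow from Theorems \ref{te3.3} and \ref{te5.2}.
\end{proof}

\begin{remark}\label{re5.4}
1) In characteristic $0$ the criterion is explicit. By Deligne's theorem \cite{de}, $\cC'$ is the category of modules over a supergroup algebra $\bigwedge V\rtimes k\Gamma$, with $\Gamma$ a finite group. The projective cover of $\un$ in $\cC'$ is $\bigwedge V$, so $D_\cC\cong(\det V)^{-1}$. Thus $\cC$ is unimodular exactly when $\Gamma$ acts on $V$ with determinant $1$.

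2) By Theorem \ref{te3.3}, (\ref{main}) remains true in characteristic $2$ if $\cC'$ has no invertible object of order $2$. It also remains true if $\cC$ has a minimal non-degenerate extension, that is, an embedding in a factorizable category in which the centralizer of $\cC$ is $\cC'$.
\end{remark}

\section{A counterexample in characteristic two}
From now on $\mathrm{char}\,k=2$. We will enlarge a symmetric category $\cE$ by a nilpotent parameter $z$, in such a way that $\cE$ becomes the M\"uger center and the distinguished object changes. The method is an infinitesimal version of the obstruction theory for graded extensions \cite{eno2}, \cite{dn2}.

\subsection{A triangular Hopf algebra}
Let $O=k[a,b]/(a^2+b^2,a^4)$, and put $u=a^2=b^2$ and $\delta=a+b$. Note that $u^2=\delta^2=0$. Let $K$ be the $16$-dimensional algebra generated by $O$ and an element $h$, with relations $h^2=h$, $[h,a]=0$ and $[h,b]=b$. Declare $a$ and $b$ primitive, and set
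$$
\Delta(h)=h\ot1+1\ot h+a\ot b+u\ot u,\qquad\varepsilon(h)=0,\qquad R=1\ot1+\delta\ot\delta .
$$
We have $[h\ot1+1\ot h,\,a\ot b]=a\ot b$ and $(a\ot b)^2=u\ot u$. So $\Delta(h)^2=\Delta(h)$, and $\Delta$ respects all the relations. It is coassociative because $a$, $b$ and $u$ are primitive. The bialgebra $K$ is connected, hence a Hopf algebra. Moreover
$$
[R,\Delta(h)]=b\ot\delta+\delta\ot b=(\Delta(h)+\Delta^{\mathrm{op}}(h))R .
$$
Since $\delta$ is primitive with square zero, it follows that $(K,R)$ is triangular.

Let $\cE$ be the category of $K$-modules. Using the eigenvalues of $h$, we view its objects as $\mathbb{Z}/2$-graded $O$-modules, with $a$ even and $b$ odd. The simple objects are $\un$ and an odd line $L$. Tensoring with $L$ shifts the parity, and the braiding with $L$ is the flip. The projective cover of $\un$ is $O$, whose socle $ka^3b$ is odd. Hence $D_\cE\cong L$.

Let $\cE_0\subseteq\cE$ be the tensor subcategory on which $u=0$. Let $\cI$ be the symmetric category of modules over $k[\delta]/(\delta^2)$ with the same $R$; this is the category introduced by Venkatesh \cite{ve}. Restriction is a symmetric tensor functor $F:\cE\to\cI$.

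The cohomology of $k[a,b]/(a^2,b^2)$ is $k[x,y]$, with $x$ dual to $a$ and $y$ dual to $b$. The cohomology of $\cI$ is $k[\xi]$, and $F(x)=F(y)=\xi$. Over $O$ we have $x^2+y^2=0$, because $x\ot x+y\ot y$ annihilates the quadratic relations $ab+ba$ and $a^2+b^2$. Consequently:
\begin{itemize}
\item[($*$)] $F$ is injective on $\Ext^2_{\cE_0}(\un,L)=k\,xy$. Its kernel on $\Ext^2_{\cE_0}(\un,\un)=kx^2\oplus ky^2$ maps to zero in $\Ext^2_\cE(\un,\un)$.
\end{itemize}

\subsection{Families of matrix algebras}
Let $\Lambda_n=k[z_1,\dots,z_n]/(z_1^2,\dots,z_n^2)$. We regard it as a commutative algebra in $\cE_0$, with all $z_i$ odd and with $a,b$ acting by zero. Below, $\Lambda$ is $\Lambda_n$ or a quotient of it by monomials, and $\mm$ is its maximal ideal. Every element of $\mm$ has square zero. Tensor products of $\Lambda$-algebras and of their bimodules are taken over $\Lambda$, using the symmetry of $\cE$.

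A \emph{form} is a $\Lambda$-free $\Lambda$-algebra $B$ in $\cE$, together with an identification $B/\mm B=\End(P)$ for some $0\neq P\in\cE$. Forms are closed under base change, tensor products and opposites. As an ordinary algebra, a form is a matrix algebra over $\Lambda$. So the derivation $\delta$ is inner: $\delta=[\bar\delta,-]$ for an element $\bar\delta\in B$ which lifts the action of $\delta$ on $P$. This element is unique up to adding an element of $\mm$. Hence
$$
q(B)=\bar\delta^{\,2}\in\mm
$$
depends only on $B$. We regard a choice of $\bar\delta$ as part of a form.

Since $\delta(\bar\delta)=0$, the element $\bar\delta$ braids with everything by the flip. We may therefore use $\bar\delta$ for $B^{\mathrm{op}}$, and $\bar\delta\ot1+1\ot\bar\delta'$ for $B\ot B'$. This gives
\begin{equation}\label{q}
q(B^{\mathrm{op}})=q(B),\qquad q(B\ot B')=q(B)+q(B').
\end{equation}

Let $B,B'$ be forms with reductions $\End(P)$ and $\End(P')$. A \emph{link} $B\to B'$ is a $\Lambda$-free $B'$-$B$-bimodule $M$ in $\cE$ whose reduction is isomorphic to $P'\ot P^*$. A link is an invertible bimodule. The map $m\mapsto\delta m+\bar\delta'm+m\bar\delta$ is a bimodule endomorphism of $M$ which vanishes modulo $\mm$. So it is multiplication by an element $d(M)\in\mm$.

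\begin{lemma}\label{lm6.1}
The following assertions hold.
\begin{itemize}
\item[1)] The invariant $d$ is additive under composition and tensor product of links. It vanishes on the link given by the symmetry $B\ot B'\to B'\ot B$.
\item[2)] If a link $B\to B'$ exists, then $d$ is a bijection from the isomorphism classes of such links to $\mm$. The automorphisms of a link are the even units of $\Lambda$.
\item[3)] If $\Lambda=\Lambda_2$, the forms $B$ and $B'$ lie in $\cE_0$, and $q(B)=q(B')$, then a link $B\to B'$ exists.
\end{itemize}
\end{lemma}
\begin{proof}
1) This holds because $\delta$ is primitive and the elements $\bar\delta$ braid by the flip.

2) Two links differ by tensoring with a free $\Lambda$-module of rank one in $\cE$ whose reduction is $\un$. Such a module has an even generator $v$ with $av=f_0v$ and $bv=f_1v$, where $f_0\in\mm$ is even and $f_1\in\mm$ is odd. Every such pair occurs. Denote this module by $\ell(f)$, where $f=f_0+f_1$. It is determined by $f$, and tensoring with it adds $f$ to $d$. The endomorphisms of a link are $\Hom_\cE(\un,\Lambda)$, which is the even part of $\Lambda$.

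3) By (\ref{q}), $C=B'\ot B^{\mathrm{op}}$ is a form in $\cE_0$ with $q(C)=0$. Let $\End(Q)$ be its reduction. We have to lift $Q$ to a $\Lambda$-free $C$-module in $\cE$. We do so along
$$
k\leftarrow\Lambda_2/(z_2)\leftarrow\Lambda_2/(z_1z_2)\leftarrow\Lambda_2 .
$$
The kernels of these maps are lines $J=ks$, isomorphic to $L$, $L$ and $\un$, respectively.

At each step we apply the usual obstruction theory for square zero extensions. Write $C$ for the algebra over the larger base. Let $\overline Q$ be the lift found over the smaller base, and let $N$ be the kernel of the action map $C\ot_k\overline Q\to\overline Q$. The obstruction to lifting $\overline Q$ is the class of
$$
0\to J\ot Q\to N/sN\to(C/sC)\ot_k\overline Q\to\overline Q\to0
$$
in
$$
\Ext^2_{C/sC}(\overline Q,J\ot Q)\cong\Ext^2_{\End(Q)}(Q,J\ot Q)\cong\Ext^2(\un,J).
$$
This description shows that the obstruction is compatible with $F$ and with the inclusion $\cE_0\subseteq\cE$.

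In $\cI$ every obstruction vanishes. Indeed, a partial lift is the standard module of a matrix algebra, with $\delta$ acting as $\bar\delta+f$ for some $f$ in the maximal ideal. For any lift of $f$ we have $(\bar\delta+f)^2=q(C)=0$. By ($*$), the first two obstructions therefore vanish in $\cE_0$, and the third one vanishes in $\cE$.
\end{proof}

Write $z$ for the generator of $\Lambda_1$. Let $A$ be the space of $2\times2$ matrices over $\Lambda_1$, graded by the parity of the entries, with
$$
a=[E_{21},-],\qquad b=[zE_{12},-],\qquad X*Y=XY+a(X)\,b(Y).
$$
To see that $A$ is an algebra in $\cE_0$, consider graded $k[a,b]/(a^2,b^2)$-modules with their ordinary tensor product. Since $[E_{21},zE_{12}]=z$ is central, the matrix algebra is an algebra in this category. The twist $1\ot1+a\ot b$ conjugates $h\ot1+1\ot h$ to $h\ot1+1\ot h+a\ot b$. It thus identifies this tensor category with $\cE_0$, and it turns the matrix product into $*$. So $A$ is a form, with reduction $\End(P_0)$, where $P_0=k[a]/(a^2)$.

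Let $\cC$ be the finite abelian category of left $A$-modules in $\cE$. Through $V\mapsto P_0\ot V$, we identify $\cE$ with the subcategory on which $z=0$.

\begin{proposition}\label{pr6.2}
The symmetric structure of $\cE$ extends to a structure of braided finite tensor category on $\cC$. The double braiding is multiplication by $1+\nu z_1z_2$ for some $\nu\in k$, where $z_1$ and $z_2$ denote the actions of $z$ on the two factors.
\end{proposition}
\begin{proof}
For an odd element $f\in\Lambda$, let $A(f)$ be the base change of $A$ along $z\mapsto f$. Since $q(A)\in kz$, the element $q(A(f))$ is additive in $f$. By (\ref{q}) and Lemma \ref{lm6.1}, there is a link
$$
T=T(z_1,z_2):\ A(z_1)\ot A(z_2)\to A(z_1+z_2)\qquad\mbox{with }d(T)=0 .
$$
For $X,Y\in\cC$, define their product to be $T\ot_{A\ot A}(X\ot Y)$, viewed as an $A$-module through $z\mapsto z_1+z_2$. This bifunctor is exact in each variable.

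Identify $A(0)$ with $k$ through the link $P_0$. By Lemma \ref{lm6.1}, 1) and 2), there are isomorphisms of links
\begin{gather*}
T(0,z)\cong\mathrm{id}\cong T(z,0),\qquad\mathbf{c}:\ T(z_1,z_2)\to T(z_2,z_1)\circ\mathrm{symmetry},\\
\mathbf{a}:\ T(z_1+z_2,z_3)\circ(T(z_1,z_2)\ot\mathrm{id})\to T(z_1,z_2+z_3)\circ(\mathrm{id}\ot T(z_2,z_3)),
\end{gather*}
because all the links involved have $d=0$. They give unit, commutativity and associativity constraints. We now adjust them so that the coherence axioms hold.

\emph{Normalization.} Scale the two unit isomorphisms so that they agree at $z=0$. Call a specialization $z_i=0$ a \emph{face}. On a face, the unit isomorphisms identify the source of $\mathbf{a}$ with its target, and similarly for $\mathbf{c}$. These identifications agree on intersections of faces. A compatible family of even units on the faces of $\Lambda_n$ comes from an even unit of $\Lambda_n$. So, after multiplying $\mathbf{a}$ and $\mathbf{c}$ by even units, we may assume that they are the identity on every face under these identifications.

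The two sides of the pentagon differ by an even unit of $\Lambda_4$. The two sides of each hexagon differ by an even unit of $\Lambda_3$. These units are $1$ on every face: once the factors $T(0,-)$ and $T(-,0)$ are erased, the two sides become the same composite. A unit of $\Lambda_n$ which is $1$ on every face lies in $1+kz_1\cdots z_n$.

\emph{The hexagons.} Since $z_1z_2z_3$ is odd, both hexagons hold.

\emph{The pentagon.} The two sides differ by $1+\lambda z_1z_2z_3z_4$ for some $\lambda\in k$. For even $f,g\in\mm$ we have $\ell(f)\ot\ell(g)=\ell(f+g)$, and the braiding of $\ell(f)$ with $\ell(g)$ is $1+fg$. Let $\mu\in k$ and replace $T$ by $T\ot\ell(\mu z_1z_2)$. The function $z_1z_2$ is symmetric, vanishes on faces, and satisfies
$$
z_1z_2+(z_1+z_2)z_3=z_2z_3+z_1(z_2+z_3).
$$
So $\mathbf{a}$ and $\mathbf{c}$ induce normalized constraints for the new $T$.

In the new pentagon, the line bundles are interchanged exactly once. This happens at the vertex $(XY)(ZW)$, where $\ell(\mu z_1z_2)$ must pass $\ell(\mu z_3z_4)$. Hence $\lambda$ is replaced by $\lambda+\mu^2$, and we choose $\mu=\sqrt\lambda$. The hexagons still hold, by parity.

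Thus $\cC$ is braided monoidal, and by normalization it contains $\cE$ with its given structure. The double braiding is a unit of $\Lambda_2$ which is $1$ on the faces, so it has the stated form.

\emph{Rigidity.} Every $X\in\cC$ is an extension of $X''=X/zX$ by $X'=zX$, and these objects of $\cE$ have duals. Let $[X,-]$ be the right adjoint of $-\ot X$. For $Q$ projective, $Q\ot X''$ is projective. Hence $0\to[X'',Y]\to[X,Y]\to[X',Y]\to0$ is exact for all $Y$. By the five lemma, the canonical map $Y\ot[X,\un]\to[X,Y]$ is an isomorphism. So $[X,\un]$ is a dual of $X$, and the same argument works on the other side.
\end{proof}

\begin{theorem}\label{te6.3}
The category $\cC$ is unimodular, and its M\"uger center is the non-unimodular category $\cE$. Consequently, over every algebraically closed field of characteristic $2$ there is a unimodular quasi-triangular quasi-Hopf algebra $H$ of dimension $32$ such that $\Htr$ has dimension $16$ and is not unimodular.
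\end{theorem}
\begin{proof}
We first show that $\cC$ is not symmetric. Let $Y$ be the graded space with basis $v$, $av$, $bav$, where $v$ is even. Put $zv=bav$, and let the remaining values of $a$, $b$ and $z$ on this basis be zero. On $Y$ we have $a^2=b^2=0$ and $[a,b]=z$. So $\Lambda_1^2\ot_{\Lambda_1}Y$, with the diagonal action of $a$ and $b$, is a graded $k[a,b]/(a^2,b^2)$-module. It is also a module over the matrix algebra. Twisting as above, we obtain an object $X\in\cC$ with a filtration $X\supset X_1\supset X_2\supset0$ whose factors are $J_0=\un$, $J_1=\un$ and $J_2=L$. Both $X/X_2$ and $X_1$ lie in $\cE$, and $\delta$ acts non-trivially on each of them.

Suppose that $\cC$ is symmetric. Then $\partial=1+c_{X,X}$ has square zero. We filter $X\ot X$ by total degree and use the resulting spectral sequence, as in the study of the Frobenius functor \cite{eo}. On the associated graded object, the summand $(J_i\ot J_j)\oplus(J_j\ot J_i)$ is acyclic for $i\neq j$, and $\partial$ vanishes on $J_i\ot J_i$. So the first page consists of the objects $J_i\ot J_i$, in degrees $0$, $2$ and $4$. The next differential is
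$$
J_0\ot J_0\to J_1\ot J_1\to J_2\ot J_2 .
$$
By functoriality, the first arrow can be computed in $X/X_2$ and the second in $X_1$. In these objects $\partial(w\ot w)=\delta w\ot\delta w$, so both arrows are isomorphisms. This is impossible for a differential.

Hence $\nu\neq0$ in Proposition \ref{pr6.2}. The element $z_1z_2$ acts non-trivially on a product exactly when $z$ acts non-trivially on both factors. Therefore $\cC'=\cE$, and $D_{\cC'}\cong L$.

Let $P$ be the projective cover of $\un$ in $\cC$. It is a summand of a free $A$-module, so it is free over $\Lambda_1$. The quotient $P/zP$ is the projective cover $O$ of $\un$ in $\cE$. The socle of $P$ is killed by $z$, so it is the socle of $zP\cong L\ot O$. This socle is $L\ot L\cong\un$, and so $\cC$ is unimodular.

Finally, the simple objects $\un$ and $L$ of $\cC$ are invertible and $P$ has length $16$. So $\cC$ is integral of dimension $32$, and it is the category of modules over a quasi-Hopf algebra $H$ of that dimension \cite[\S 6.1]{egno}. The braiding makes $H$ quasi-triangular, and the category of $\Htr$-modules is $\cE$.
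\end{proof}

\begin{remark}
1) The converse implication in Theorem \ref{te5.2} also fails in characteristic $2$. Adjoin to $K$ a primitive element $b'$ which commutes with $a$ and $b$ and satisfies $b'^2=0$ and $[h,b']=b'$. The resulting symmetric category $\widetilde\cE$ contains $\cE$ and is unimodular. With the same $T$, $\mathbf{a}$ and $\mathbf{c}$, the $A$-modules in $\widetilde\cE$ form a braided finite tensor category. By the proof above, its M\"uger center is $\widetilde\cE$ and its distinguished object is $L$.

2) By Remark \ref{re5.4}, neither this category nor $\cC$ has a minimal non-degenerate extension.
\end{remark}

\end{document}
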